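# Downward closures of stacked counter languages from their short words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zetzsche proved that the downward closure of a stacked counter language is computable. We give a short proof from first principles. One induction over two language operations yields a pumping constant. The downward closure can then be read off from the words of the language up to an explicit length. The proof does not use well-quasi-orders, Parikh's theorem, Presburger arithmetic, transductions, or unbounded search. It also gives a triply exponential algorithm.

## 1. The theorem and its earlier proofs

Write $u\preceq w$ if $u$ is a scattered subword of $w$. Let $L{\downarrow}$ be the set of subwords of words of $L$, and let $\Psi(w)$ be the vector of letter counts of $w$.

The class $\mathsf F$ is generated from the finite languages by two constructions, and a language in $\mathsf F$ is given by the way it is constructed.

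* **Algebraic extension.** Take the language of a grammar with finitely many productions $A\to R$, where $R\in\mathsf F$. Such a production rewrites $A$ to any word of $R$.
* **Semilinear intersection.** Take $h(L\cap\Psi^{-1}(S))$, where $L\in\mathsf F$, $h$ is a morphism, and $S$ is a finite union of sets $\mu_0+\mathbb N\mu_1+\dots+\mathbb N\mu_r$.

A *stacked counter automaton* is a finite automaton whose edges also have values in a monoid $M$. The values on an accepting path must have product $1$. The monoid is built from the trivial one by adding blind counters, $M\mapsto M\times\mathbb Z$, and building stacks, $M\mapsto\mathbb B*M$. Here $*$ is the free product and $\mathbb B=\langle\alpha,\bar\alpha\mid\alpha\bar\alpha=1\rangle$.

**Theorem 1 (Zetzsche [9]).** *Given a language $L$ in $\mathsf F$, or a stacked counter automaton accepting $L$, one can compute a finite automaton for $L{\downarrow}$.*

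### Earlier proofs

The original proof [9] constructs *Parikh annotations*, auxiliary languages that record decompositions of letter counts.

The simplest proof I know of is Zetzsche's later one [10]. It enumerates candidate regular languages and tests each of them. It rests on four ingredients:

1. Higman's lemma [4] and Jullien's description of downward closed languages [5], which make the search terminate.
2. A reduction of the test to the simultaneous unboundedness problem.
3. Effective closure of $\mathsf F$ under rational transductions.
4. Effective semilinearity of $\mathsf F$, which uses Parikh's theorem [8], van Leeuwen's extension of it [7], and closure of semilinear sets under intersection [2].

The amalgamation method [1] keeps ingredients 1–3. It replaces 4 by a well-quasi-order on runs together with a separate algorithm for emptiness.

### What is new

The proof below uses none of these four ingredients. In their place is a single induction (Proposition 4), whose only combinatorial tool is a pigeonhole argument about integers with sum zero. The induction computes one integer. The rest of the algorithm lists short words and performs subword tests.

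The comparison is between complete proofs. The reduction in [10] is brief once ingredients 1, 3 and 4 are granted, whereas here no such results are assumed.

We also obtain a triply exponential time bound, and I know of no earlier elementary bound for this class. The construction of [9] produces automata of non-elementary size (see [11, §5]), and [10] gives no bound.

Several ideas are borrowed. Eliminating nonterminals one at a time is classical [3, 7], as is the zero-sum argument (see [6]). Bases and periods come from [8], and our notion of "carrying" is related to the insertion property of [9]. The test word in Section 3 comes from [11], which also separates fixed from pumpable cycles in blind counter automata. All of these are proved here in the form needed.

## 2. Two operations suffice

An *expression* is built from finite languages by the following operations.

* **Balancing:** $L_{a=b}$ consists of the words of $L$ with equally many $a$'s and $b$'s.
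* **Rewriting:** $K\langle s\to L\rangle$ consists of the $s$-free words obtainable from a word of $K$ by repeatedly replacing an occurrence of the letter $s$ by a word of $L$.

**Lemma 2.** *Either kind of input in Theorem 1 can be converted into an expression.*

*Proof.* Let $s,t$ be letters occurring in neither $K$ nor $L$. Applying $\langle s\to K\rangle\langle t\to L\rangle$ to $\{s,t\}$ or $\{st\}$ gives $K\cup L$ or $KL$. Also $L^*=\{s\}\langle s\to Ls\cup\{\varepsilon\}\rangle$. For a morphism, rewrite the letters to fresh copies, and then rewrite the copies to their images.

*Semilinear constraints.* To impose $\mu_0+\mathbb N\mu_1+\dots+\mathbb N\mu_r$ on $L$, choose words $z_i$ with letter counts $\mu_i$ over a barred copy of the alphabet. In $Lz_0\{z_1,\dots,z_r\}^*$, balance each letter against its barred copy. Then erase the barred letters. Unions give the general case.

*Grammars.* Let $R_A$ be the union of the right-hand sides for $A$, and let $K$ consist of the start symbol. Eliminate a nonterminal $A$ by applying $\langle A\to R_A\rangle$ to $K$ and to every other $R_B$. This merges the $A$-nodes of derivation trees into their parents, so it preserves the terminal words derivable from $K$. When no nonterminals remain, $K$ is the generated language.

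*Automata.* Subdivide edges so that each value is a generator or $1$, and induct on the monoid. For the trivial monoid, use a right-linear grammar. For $M\times\mathbb Z$, let the increments and decrements read two fresh letters instead of changing the counter. Then balance and erase these letters.

In $\mathbb B*M$, a sequence has product $1$ exactly when it has the form
$$m_0\,\alpha z_1\bar\alpha\,m_1\cdots\alpha z_k\bar\alpha\,m_k,$$
where each $z_i$ has product $1$ and $m_0\cdots m_k$ is a sequence over $M$ with product $1$. Indeed, by the normal form for free products, a nonempty sequence with product $1$ has a factor $\alpha\bar\alpha$ or a nonempty factor over $M$ with product $1$. Delete this factor, use induction, and reinsert it.

Introduce a nonterminal $[p,q]$ for each pair of states. Form an automaton over $M$ by keeping the edges with values in $M$ and adding shortcuts. For each $\alpha$-edge $p'\to p$ reading $x$ and each $\bar\alpha$-edge $q\to q'$ reading $y$, the shortcut $p'\to q'$ has value $1$ and reads $x[p,q]y$.

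By induction, the language $R_{p,q}$ of this automaton from $p$ to $q$ has an expression. With the productions $[p,q]\to R_{p,q}$, the nonterminal $[p,q]$ generates exactly the words read on original paths from $p$ to $q$ with product $1$. Now apply the grammar case. ∎

## 3. A pumping lemma implies the theorem

A *pattern* $\pi$ is a sequence of *blocks*, each either a single letter or a starred word $v^*$. For $n\ge1$, let $\pi[n]$ be the word obtained by reading every star as the exponent $n$. We call $\pi$ a *pattern of $w$* if $\pi[1]=w$.

**Lemma 3 (Pumping).** *From an expression for $L$ one can compute $c\ge1$ such that:*

(a) *every $u\in L{\downarrow}$ is a subword of a word of $L$ of length at most $c(c|u|+1)$;*

(b) *every $w\in L$ has a pattern $\pi$ with at most $c$ blocks such that $\pi[n]\in L{\downarrow}$ for all $n$.*

We prove this in Section 4.

*Proof of Theorem 1.* Take an expression for $L$. We may assume that none of its finite languages contains $\varepsilon$. Otherwise, replace $\varepsilon$ there by a fresh letter, and erase that letter from the final automaton. Rewriting now never shortens a word. Hence the words of each subexpression up to a given length can be computed bottom-up, by rewriting until no new word within that length appears.

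Let $d\ge1$ be the size of the expression's alphabet, and take $c$ from Lemma 3. For a pattern $\pi$, put
$$D(\pi)=\{\pi[n]:n\ge1\}{\downarrow}.$$
This is the regular language obtained by replacing each letter block $a$ by $\{a,\varepsilon\}$ and each block $v^*$ by $\Gamma^*$, where $\Gamma$ is the set of letters of $v$.

Call a pattern *small* if it has at most $c$ blocks and each starred word is nonempty and has no repeated letter. Removing empty starred words, or repeated letters within a starred word, does not change $D(\pi)$. So by (b), $L{\downarrow}$ is a union of sets $D(\pi)$ with $\pi$ small. For small $\pi$ we claim that
$$D(\pi)\subseteq L{\downarrow}\iff\pi[c+1]\in L{\downarrow}.$$

The forward direction is clear. Conversely, suppose $\pi[c+1]\in D(\rho)\subseteq L{\downarrow}$ with $\rho$ small. Cut $\pi[c+1]$ into at most $c$ segments according to the blocks of $\rho$. For each block $v^*$ of $\pi$, two of the $c+1$ copies of $v$ begin in the same segment. That segment belongs to a starred block of $\rho$ and contains a whole copy of $v$, so this copy can be repeated freely. Thus $\pi[n]\in D(\rho)$ for all $n$, which proves the claim.

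We have $|\pi[c+1]|\le c(c+1)d$. Together with (a), the claim therefore gives
$$\boxed{\;L{\downarrow}=\bigcup\bigl\{D(\pi):\ \pi\text{ is small and }\pi[c+1]\preceq w\text{ for some }w\in L\text{ with }|w|\le3dc^4\bigr\}.\;}$$
This is a computable finite union of regular languages. ∎

## 4. Proof of the pumping lemma

The idea is to cut $\Psi(w)$ into small pieces that can be used independently. Each operation imposes one linear equation, and we glue the pieces into small groups that satisfy it. For example, in $a^*b^*$ each letter of $a^nb^n$ can be a piece, and balancing pairs the $a$'s with the $b$'s.

### 4.1 The induction hypothesis

A *splitting* of $w\in L$ is a finite list of nonnegative integer vectors with sum $\Psi(w)$. Its entries are called *pieces*, and different pieces may be equal as vectors. One piece is the *base* and the others are *periods*.

A *bag* is a finite multiset of pieces that contains the base exactly once. A bag $B$ *carries* a word $u$ if, for every bag $B'\supseteq B$, there is $w'\in L$ with
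$$u\preceq w'\qquad\text{and}\qquad\Psi(w')=\textstyle\sum B'.$$
A bag that carries $u$ also carries the subwords of $u$.

The splitting is *$c$-good* if every piece has coordinate sum at most $c$ and the following shrinking and pumping properties hold.

**(S)** Every $u\preceq w$ is carried by a bag with at most $c|u|$ periods, none repeated.

**(P)** For every set $F$ of periods, $w$ has a pattern $\pi$ with at most $c(|F|+1)$ blocks such that each $\pi[n]$ is carried by a bag that repeats no member of $F$.

**Proposition 4.** *From an expression for $L$ one can compute $c\ge1$ such that every $w\in L$ has a $c$-good splitting.*

Lemma 3 follows: (S) gives (a), and (P) with $F=\emptyset$ gives (b).

We prove the proposition by induction on the expression. Note that $c$ may always be increased. For a finite language, let $c$ bound the word lengths, and use the single piece $\Psi(w)$ and the pattern without stars. Both inductive cases use the following regrouping.

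### 4.2 Regrouping

**Lemma 5.** *Suppose finitely many pieces have integer charges in $[-c,c]$ with total $0$. Suppose at least one and at most $e$ of them are designated as anchors. Then the pieces can be partitioned into groups of charge $0$, each with at most $2ce$ members, so that one group contains all the anchors.*

*Proof.* List the pieces, choosing a negative charge next when the sum so far is positive, and a nonnegative charge otherwise. This is possible because the total is $0$. All partial sums lie in $\{1-c,\dots,c\}$.

If there are more than $2c$ pieces, two of the first $2c+1$ partial sums agree. This gives a nonempty group of at most $2c$ pieces with charge $0$. Remove it and repeat, letting the last at most $2c$ pieces form a group. Finally, merge the groups that contain anchors. ∎

The groups will be the *new* pieces, and the group containing the anchors will be the new base. Every new bag unpacks into a multiset of *old* pieces that has charge $0$ and contains each anchor exactly once. We say that the new bag *covers* every submultiset of this multiset.

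For a set $F$ of new periods, let $\widehat F$ be the set of old pieces that lie in the new base or in a member of $F$. Thus $|\widehat F|\le2ce(|F|+1)$. Taking each group just as often as necessary shows the following.

**(C1)** A set of old pieces with $r$ non-anchors is covered by a new bag with at most $r$ periods, none repeated.

**(C2)** A multiset of old pieces that repeats no member of $\widehat F$ is covered by a new bag that repeats no member of $F$.

### 4.3 Balancing

Let $w\in L_{a=b}$, and take a $c$-good splitting of $w$ in $L$. Give each piece $p$ the charge $p(a)-p(b)$, and regroup with the base as the only anchor. The vector of a group is the sum of its members.

Every new bag unpacks into an old bag of charge $0$. So if it covers an old bag carrying $u$ in $L$, then it carries $u$ in $L_{a=b}$. Now (C1) gives (S). Applying the old (P) to the $|\widehat F|-1$ periods in $\widehat F$, and then (C2), gives (P). The new splitting is $2c^2$-good.

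### 4.4 Rewriting

Let $c$ work for both $K$ and $L$, and let $d$ be the alphabet size. A word $w\in K\langle s\to L\rangle$ is the yield of a tree $T$ of the following kind. The root is labelled by a word of $K$, every other node is labelled by a word of $L$, and one child hangs from each occurrence of $s$ in a label.

Choose a $c$-good splitting of each node's label. The old pieces are all the pieces of all the nodes. Give a piece $p$ the charge
$$p(s)-1\quad\text{if }p\text{ is the base of a non-root node},\qquad p(s)\quad\text{otherwise}.$$
The total charge is $0$, because the occurrences of $s$ correspond to the non-root nodes.

For each vector that occurs as a period, choose one node having such a period, and call it the *host* of that vector. Choose the root whenever possible. The anchors are the bases of the root and of the hosts, together with one piece of the root having $p(s)>0$, if there is one. There are at most
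$$e=(c+1)^d+2$$
anchors.

Regroup by Lemma 5. Let the vector of a group be the sum of its members, with the $s$-coordinate set to $0$. This is a splitting of $w$ whose pieces have coordinate sum at most $2c^2e$. We show that it is $66c^3e$-good.

A *sketch* is a word-labelled tree, again with one child for each $s$, whose nodes are copies of nodes of $T$. Its root, and no other node, is a copy of the root of $T$. Each copy of a node $t$ comes with a bag of $t$ that carries the copy's label. The labels need not belong to $K$ or $L$. The *cost* of the sketch is the multiset sum of these bags.

**Claim.** *A new bag that covers the cost of a sketch carries the sketch's yield.*

*Proof.* Larger new bags also cover the cost. So it suffices to find one word of $K\langle s\to L\rangle$ that contains the yield as a subword and whose letter counts are the sum of the given bag.

Unpack the bag and distribute its contents into old bags. Start with the bags of the sketch. Let each remaining base start a further bag. Add each remaining period to a bag of its host, regarding it as the host's period with the same vector. Such a bag exists because the host's base is an anchor.

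By (S), every old bag carries $\varepsilon$. Hence each of these bags sums to the letter counts of a word of $L$, or of $K$ in the case of the root. For the nodes of the sketch, choose these words to contain their labels as subwords. Since the charge is $0$, the total number of $s$'s in all these words equals the number of non-root words.

Enlarge the labels of the sketch to the chosen words, leaving the additional $s$'s without children for now. If $T$ is a single node, we are done. Otherwise the root's word contains an $s$, because the root's anchor with $p(s)>0$ went into the root's bag.

Insert each unused word that contains an $s$ directly below an $s$ of the root. Move whatever hung there, if anything, to an $s$ of the inserted word. The words still unused are $s$-free, and by the count above there are exactly as many of them as there are childless $s$'s. Attach them there.

The resulting tree uses all the words. Every step only inserted letters into the yield, so its yield is the required word. ∎

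It remains to exhibit suitable sketches.

**Proof of (S).** Fix an occurrence of $u$ as a subword of $w$, and delete all other letters of $w$ from the labels of $T$. Delete each proper subtree with empty yield, together with the $s$ from which it hangs. Then bypass each non-root node whose label has become the single letter $s$.

Every remaining non-root node contains a letter of $u$ or has at least two children. So there are at most $2|u|$ such nodes, and all labels together have length at most $3|u|$.

Each label is a subword of the original one, so the old (S) supplies bags that make this tree a sketch with yield $u$. Its cost has no repetitions and, apart from the root's base, at most $2|u|+3c|u|\le5c|u|$ pieces. Apply (C1) and the Claim.

**Proof of (P).** Let $F$ be a set of new periods, and put $m=|\widehat F|$. Call a node *frozen* if it has a piece in $\widehat F$. There are at most $m$ frozen nodes, and the root is one of them.

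We recursively define a pattern of the yield of a subtree $U$. The *pivot* $t$ of $U$ is the lowest common ancestor of its frozen nodes, or any childless node if $U$ has no frozen node. Removing the subtree at $t$ from $U$ leaves a possibly empty context, which has no frozen nodes. Write its yield as $xsy$. Then proceed as follows.

1. Take the pattern of the label of $t$ given by the old (P) for the periods of $t$ in $\widehat F$.
2. While some block $(vsv')^*$ has a frozen node beneath the displayed $s$, replace that block by $v^*\,s\,(v')^*$. Bags as in (P) still exist, because $v^ns(v')^n\preceq(vsv')^{2n+1}$.
3. Replace each $s$ inside a starred block by the yield of its subtree. Replace each unstarred $s$ by the recursively defined pattern of its subtree.
4. Put $x^*$ in front and $y^*$ behind.

Let $\pi$ be the resulting pattern for $T$. The same recursion builds a sketch with yield $\pi[n]$. Stack $n$ copies of the context, which is empty when $U=T$. Below them, label the pivot by its pattern from step 2, with exponent $n$. Hang copies of the original subtrees from the $s$'s in starred blocks, and recursively built sketches from the unstarred $s$'s. Use bags from (P) at the pivots, and bags from (S) at the other nodes, whose labels are unchanged.

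Each frozen node occurs exactly once in this sketch, and it occurs as a pivot. The cost therefore repeats no member of $\widehat F$. By (C2) and the Claim, $\pi[n]$ is carried by a new bag that repeats no member of $F$.

Finally, we count blocks. Consider the recursive calls on subtrees that contain frozen nodes. Their pivots are distinct, and each pivot is frozen or has frozen nodes in at least two child subtrees. So there are at most $2m$ such calls. In step 1 they produce at most $c(m+2m)$ blocks in total. Each call accounts for at most four more blocks: two in step 4, and two in step 2 of its caller.

This gives at most $(3c+8)m$ blocks before the subtrees without frozen nodes are expanded. Each such expansion replaces one block by at most $c+2$. Hence the number of blocks of $\pi$ is at most
$$(3c+8)(c+2)m\le33c^2m\le66c^3e(|F|+1).$$

This proves Proposition 4, and with it Theorem 1. ∎

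## 5. Running time

**Corollary 6.** *The automaton in Theorem 1 can be computed in time $2^{2^{2^{\mathrm{poly}(n)}}}$. Here $n$ is the input size, including the description of the storage, with numbers written in unary.*

*Proof.* Each operation replaces $c$ by a constant $c'$ with $c'+1\le(c+1)^{d+11}$. So for an expression of height $H$ whose finite languages have words of length at most $\ell\ge1$, we obtain
$$c+1\le(\ell+1)^{(d+11)^H}.$$

In Lemma 2, each step in the construction of the language or monoid adds polynomially much to the height and to the alphabet. Parallel recursive calls can share their auxiliary letters. In the automaton case the state set stays fixed, and shortcuts have value $1$ and are never changed again. Thus $H$, $d$ and $\ell$ are polynomial in $n$, and the expression has at most exponential size.

It follows that $c$ is at most doubly exponential. Evaluating the boxed formula by exhaustive enumeration costs one further exponential. ∎

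## References

1. A. Anand, S. Schmitz, L. Schütze, G. Zetzsche. Verifying unboundedness via amalgamation. *LICS 2024*. arXiv:2405.10296.
2. S. Ginsburg, E. H. Spanier. Semigroups, Presburger formulas, and languages. *Pacific J. Math.* 16, 1966.
3. J. Gruska. A characterization of context-free languages. *J. Comput. System Sci.* 5, 1971.
4. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.
5. P. Jullien. *Contribution à l'étude des types d'ordres dispersés*. Thesis, Marseille, 1969.
6. J.-L. Lambert. Une borne pour les générateurs des solutions entières positives d'une équation diophantienne linéaire. *C. R. Acad. Sci. Paris* 305, 1987.
7. J. van Leeuwen. A generalisation of Parikh's theorem in formal language theory. *ICALP 1974*.
8. R. J. Parikh. On context-free languages. *J. ACM* 13, 1966.
9. G. Zetzsche. Computing downward closures for stacked counter automata. *STACS 2015*, 743–756. arXiv:1409.7922.
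10. G. Zetzsche. An approach to computing downward closures. *ICALP 2015*. arXiv:1503.01068.
11. G. Zetzsche. The complexity of downward closure comparisons. *ICALP 2016*. arXiv:1605.03149.
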